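\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lp}{\mathsf{L}}
\newcommand{\Rp}{\mathsf{R}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\PCP}{\textsf{PCP}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Fine-Grained Hardness of\\ Approximate Nash Equilibrium and Free Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
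Golowich \cite{Gol26} recently proved that finding an $\ep$-Nash equilibrium of a two-player $N$-action game takes time $N^{(\log(N)/\ep^2)^{1-o(1)}}$ for vanishing $\ep=\omega(1/\sqrt N)$, assuming \PCP{} for \PPAD{} and ETH for \PPAD. We give a short, self-contained proof of this theorem. One player chooses rows of a Hadamard matrix, the other chooses a vertex of a polytope with few constraints, and the analysis considers one deviation for each player. We also give a short proof of the companion lower bound for free games. That proof widens the range of the bound from $\ep\geq 2^{-\alpha\sqrt{\log N}}$ to $\ep=\Omega(N^{-1/4})$, and the exponent $1/4$ is best possible.
\end{abstract}

\paragraph{Statement on AI Use.} The proofs and the text of this paper were produced by an AI system.

\section{Introduction}

Lipton, Markakis, and Mehta \cite{LMM03} showed how to find an $\ep$-Nash equilibrium of a two-player game with $N$ actions in time $N^{O(\log(N)/\ep^2)}$. For small constant $\ep$, conditional lower bounds nearly match this running time \cite{BPR16,Rub16}. The dependence on $\ep$ was settled by Golowich \cite{Gol26}, who ruled out the running time
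\begin{equation}\label{eq:T}
T(N):=N^{(\log(N)/\ep(N)^2)^{1-c}}
\end{equation}
for every constant $c>0$. Our purpose is to give a simpler proof of his theorem. It suffices to consider $c<1$, since $T(N)$ decreases with $c$.

\begin{theorem}[Nash lower bound]\label{thm:nash}
Assume \PCP{} for \PPAD{} and ETH for \PPAD{} (Conjecture~\ref{conj:ppad}). There is a constant $\ep_0>0$ with the following property. Let $c\in(0,1)$, and let $\ep(\cdot)$ be slowly decreasing (Definition~\ref{def:slow}), with $\ep(N)=\Omega(1/\sqrt N)$ and $\ep(N)\le\ep_0$ for all large $N$. Then no algorithm finds an $\ep(N)$-Nash equilibrium of every two-player $N$-action game with payoffs in $[0,1]$ in time $T(N)$.
\end{theorem}

This contains \cite[Theorem 1.1]{Gol26}, where $\ep(N)=\omega(1/\sqrt N)$ and $\ep(N)=o(1)$.

\paragraph{Free games.} The value of a free game of size $N$ can also be estimated to within $\ep$ in time $N^{O(\log(N)/\ep^2)}$ \cite{AIM14}. The second theorem of \cite{Gol26} excludes time $T(N)$ under ETH when $\ep(N)=o(1)$ and $\ep(N)\ge 2^{-\alpha\sqrt{\log N}}$, for a small constant $\alpha$. Here a simpler proof gives a larger range.

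\begin{theorem}[Free game lower bound]\label{thm:free}
There is a constant $\ep_0>0$ with the following property. Let $c\in(0,1)$, and let $\ep(\cdot)$ be slowly decreasing, with $\ep(N)=\Omega(N^{-1/4})$ and $\ep(N)\le\ep_0$ for all large $N$. Suppose a deterministic algorithm estimates the value of every free game of size $N$ to within $\ep(N)$ in time $T(N)$. Then satisfiability of $3$-CNF formulas of size $r$ can be decided deterministically in time $2^{O(r^{1-c/4})}$. In particular, ETH implies that there is no such algorithm.
\end{theorem}

The exponent $1/4$ cannot be increased. One of the two provers has at most $2^{\sqrt N}$ strategies, so exhaustive search finds the exact value in time $2^{\sqrt N}\poly(N)$. This is below $T(N)$ when $\ep(N)=N^{-\beta}$, $\beta>1/4$, and $c$ is small.

\paragraph{Sketch of technical ideas.} We keep the central idea of \cite{Gol26}, which is that a few Hadamard-type vectors have a large cube in their convex hull. Two new steps replace the rest of the proof of Theorem~\ref{thm:nash}.

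First, we write down the few linear inequalities that the second player must obey for the payoffs to be small, and take \emph{all} vertices of the resulting polytope as that player's actions. This removes the graph partition of \cite{Gol26}, which is obtained from the Hajnal--Szemer\'edi theorem.

Second, each player's vector includes Lagrange multipliers for the constraints on the other player. This removes the four families of ``secondary'' actions, the matching-pennies game between primary and secondary actions, and the chain of estimates showing that the players mix almost uniformly over blocks \cite[Lemmas 5.1--5.4]{Gol26}. In their place is Lemma~\ref{lem:decode}, which adds two equilibrium inequalities.

Ordinary Hadamard matrices suffice for our construction, and one choice of parameters covers every $\ep$. We use no lemma of \cite{Gol26}. Theorem~\ref{thm:nash} needs no outside result beyond linear algebra, and Theorem~\ref{thm:free} needs only the PCP theorem that is also used in \cite{Gol26}.

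\section{Preliminaries}

Logarithms are in base two, and $\odot$ denotes the entrywise product of vectors.

\begin{definition}[Slowly decreasing \cite{Gol26}]\label{def:slow}
A non-increasing function $\ep:\mathbb N\to(0,1)$ is \emph{slowly decreasing} if $\ep(N)$ is computable in time $\poly(N)$ and the ratio $\ep(N)/\ep(N+1)$ is bounded.
\end{definition}

\subsection{Normal-form games and the conjectures for \PPAD}

The \emph{regret} of a player at a mixed strategy profile is the most that the player can gain by deviating alone. The profile is an \emph{$\ep$-Nash equilibrium} if every regret is at most $\ep$. It is an \emph{$(\ep,\delta)$-weak Nash equilibrium} if all but a $\delta$ fraction of the regrets are at most $\ep$.

In a \emph{polymatrix game}, the players are the vertices of a graph. Each edge carries a two-player game with payoffs in $[0,1]$. A player uses the same action on all incident edges and receives the sum of the payoffs. Our hypothesis is that of \cite[Conjecture 2.1]{Gol26}, which comes from \cite{BPR16}.

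\begin{conjecture}[\PCP{} for \PPAD{} and ETH for \PPAD]\label{conj:ppad}
For some constants $\ep_*,\delta_*\in(0,1)$, time $2^{\tilde\Omega(m)}$ is required to find an $(\ep_*,\delta_*)$-weak Nash equilibrium of a two-action polymatrix game on a bipartite graph with $m$ vertices per side and degrees at most $3$.
\end{conjecture}

\subsection{Free games, bipartite 2-CSPs, and ETH}

A \emph{free game} $\mathcal F$ has question sets $X,Y$, answer sets $A,B$, and a verifier $V:X\times Y\times A\times B\to[0,1]$. Its \emph{value} $\omega(\mathcal F)$ is the maximum of $\E_{x,y}V(x,y,f(x),g(y))$ over strategies $f:X\to A$ and $g:Y\to B$, where $x$ and $y$ are uniform and independent. Its \emph{size} is the number $|X||Y||A||B|$ of entries of $V$. As in \cite{Gol26}, a game may be padded to any larger size $N$.\footnote{That is, an algorithm for size $N$ accepts tables with at most $N$ entries. If exactly $N$ entries are required, we can duplicate answers to reach a size in $[N,2N]$. The proof then goes through provided $\ep(2N)=\Omega(\ep(N))$.}

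A \emph{bipartite $2$-CSP} has left and right variables, which take labels in an alphabet $\Sigma$, and a multiset of constraints, each on one left and one right variable. It is \emph{$D$-regular} if every variable lies in exactly $D$ constraints. Its \emph{value} is the largest fraction of the constraints satisfied by one labeling.

The size of a $3$-CNF formula is its number of variables plus its number of clauses. The Exponential Time Hypothesis (ETH), in its sparse form \cite{IPZ01}, says that satisfiability of formulas of size $r$ cannot be decided deterministically in time $2^{o(r)}$. We use the following PCP theorem.

\begin{theorem}[Moshkovitz--Raz \cite{MR10}; see {\cite[Theorem 30]{AIM14}}]\label{thm:pcp}
For every constant $\sigma>0$ there are constants $D,q$ and a polynomial-time map from $3$-CNF formulas of size $r$ to $D$-regular bipartite $2$-CSPs with $m\le r^{1+o(1)}$ variables per side and $|\Sigma|=q$. Satisfiable formulas map to instances of value $1$, and unsatisfiable formulas map to instances of value at most $\sigma$.
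\end{theorem}

\section{Technical Overview}

Start with a polymatrix game with $m$ players per side and an integer $t\le\sqrt m$. We will build a two-player game with $N=m^{O(t)}$ actions in which accuracy $\ep=\Theta(t/\sqrt m)$ suffices to solve the polymatrix game. Then $m$ is about $(\log N)^2/\ep^2$, up to factors of $\log m$, and a lower bound of $2^{\tilde\Omega(m)}$ becomes the bound we want.

\paragraph{Games on polytopes.} Our actions are vectors, and the payoffs are affine in each player's vector. A mixed strategy then matters only through its mean, so in effect each player chooses a point of a polytope. We need polytopes that have few vertices, contain all strategy profiles of the respective sides, and keep the payoffs of order $m^{3/2}/t$.

Divide $[m]$ into $t$ blocks. Using Hadamard matrices, we find $m^{O(t)}$ vectors whose convex hull contains the cube, each supported on one block and with entries $O(\sqrt m)$. These are the actions of the left player. The payoffs are then small enough as long as the right player puts weight $O(m/t)$ on the neighborhood of each block. This condition consists of $t$ inequalities on a nonnegative vector, so it defines a polytope with $m^{O(t)}$ vertices. These are the actions of the right player.

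\paragraph{Enforcing valid strategies.} Both polytopes also contain points that are not strategy profiles. We add a zero-sum term in which each player holds multipliers for the other's constraints. A single deviation can then both switch to a best response and collect a fine for the opponent's violations. The two fines exceed the error made in rounding to a valid profile, so we never have to bound the violations themselves.

\paragraph{Free games.} As in \cite{Gol26}, the right prover's strategy defines a vector $z$ whose Euclidean norm can be large only if the CSP has a good labeling. It remains to measure that norm. We send the left prover a pseudorandom sign vector $\xi$, and ask only for the sign of $\langle\xi,z\rangle$ on each of $t$ pieces of $z$. A correct sign earns $|\langle \xi,z\rangle|$, which on average is $\Theta(\|z\|_2)$. In \cite{Gol26} the left prover instead chooses from a family of codewords, and high moments are needed to control that choice.

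\section{Technical lemmas}\label{sec:lemmas}

The three lemmas below are proved in Appendix~\ref{app:proofs}. The first two are standard, and the second is needed only for free games. For $k$ a power of two, the Sylvester--Hadamard matrix of order $k$ is a matrix $H\in\{\pm1\}^{k\times k}$ with $H^\top H=kI$. We write $H_\rho$ for its $\rho$-th row.

\begin{lemma}[Hadamard rows]\label{lem:hadamard}
For $z\in\R^k$ and uniform $\rho\in[k]$, we have $\E_\rho|\langle H_\rho,z\rangle|\le\|z\|_2$. Moreover, $[-1,1]^k\subseteq\sqrt k\cdot\conv\{\pm H_\rho:\rho\in[k]\}$.
\end{lemma}

\begin{lemma}[Four-wise independent signs]\label{lem:signs}
For $k\ge2$ a power of two, one can compute in time $\poly(k)$ a list $\Xi$ of vectors in $\{\pm1\}^k$ such that $\E_{\xi\in\Xi}|\langle\xi,z\rangle|\ge\|z\|_2/\sqrt3$ for all $z\in\R^k$.
\end{lemma}

\begin{lemma}[Choice of parameters]\label{lem:params}
Fix $p\in\{1,2\}$, a positive integer $C$, a rational $\kappa\in(0,1)$, and $c\in(0,1)$. Let $\ep(\cdot)$ be slowly decreasing, with $\ep(N)=\Omega(N^{-1/(2p)})$ and $\ep(N)\le\kappa/2$ for all large $N$. For every large $m$, one can find in time $2^{O(\sqrt m\log m)}$ integers $N$ and $1\le t\le\sqrt m$ such that
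\[
(Cm)^{pt}\le N\le 2^{O(\sqrt m\log m)},\qquad \ep(N)\le\frac{\kappa t}{\sqrt m},\qquad T(N)\le 2^{m^{1-c/3}}.
\]
\end{lemma}

\paragraph{Blocks and cells.} Given integers $m$ and $1\le t\le\sqrt m$, both reductions let $n$ be the least power of $4$ with $t^2n\ge m$. Thus
\begin{equation}\label{eq:n}
m\le t^2n<4m.
\end{equation}
We divide $[t^2n]$ arbitrarily into $t$ \emph{blocks}, each made of $t$ \emph{cells} of size $n$.

\section{The lower bound for approximate Nash equilibrium}\label{sec:nash}

Fix a polymatrix game as in Conjecture~\ref{conj:ppad}. Until Section~\ref{sec:complete} we assume that $m=t^2n$. Index each side by $[m]$, and write $i\sim j$ when left player $i$ is adjacent to right player $j$. If $i$ plays $a\in\{\pm1\}$ and $j$ plays $b\in\{\pm1\}$, their edge pays $f_{ij}(a,b)$ to $i$ and $g_{ij}(a,b)$ to $j$. Extend both functions affinely to all $a\in\R$. The extensions have slope at most $1/2$ in absolute value, and they lie in $[0,1]$ when $|a|\le1$.

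For $x\in\R^m$ and $y\in\R_{\ge0}^{[m]\times\{\pm1\}}$, define
\[
F(x,y):=\sum_{i\sim j}\sum_{b}y_{j,b}\,f_{ij}(x_i,b),\qquad
G(x,y):=\sum_{i\sim j}\sum_{b}y_{j,b}\,g_{ij}(x_i,b),\qquad
s_j(y):=y_{j,1}+y_{j,-1}.
\]
Call $(x,y)$ \emph{valid} if $x\in[-1,1]^m$ and $s_j(y)=1$ for all $j$. Valid pairs are the mixed strategy profiles: $x_i$ is the expected action of $i$, and $y_{j,b}$ is the probability that $j$ plays $b$. At a valid pair, $F$ and $G$ are the total payoffs of the two sides. Hence the sum of all $2m$ regrets is
\begin{equation}\label{eq:reg}
\Reg(x,y):=\max_{(x',y')\text{ valid}}\big[F(x',y)-F(x,y)+G(x,y')-G(x,y)\big].
\end{equation}

\paragraph{Actions.} We define a game $\mathcal G$ between players $\Lp$ and $\Rp$.

An action of $\Lp$ is a vector $v=(x,\lambda)\in\R^m\times\R^m$ of the following form. Choose one block. For each of its $t$ cells, choose a row of the Hadamard matrix of order $2n$ or the negative of a row, multiply it by $2\sqrt m$, and write it in the $2n$ coordinates $x_i,\lambda_i$ with $i$ in the cell. Set the coordinates outside the block to zero. Let $P$ be the convex hull of these actions.

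Player $\Rp$ uses vectors $w=(y,\mu)$ with $y,\mu\in\R_{\ge0}^{[m]\times\{\pm1\}}$. For $i\in[m]$, put
\[
d_i(y):=s_i(y)+\sum_{j:\,i\sim j}s_j(y),\qquad \ell_i(w):=d_i(y)+\mu_{i,1}+\mu_{i,-1}.
\]
Thus $\ell_i(w)$ is the total weight of the coordinates of $w$ that will multiply $x_i$ or $\lambda_i$ in the payoffs. The actions of $\Rp$ are the vertices of
\[
Q:=\Big\{w\ge0:\ \sum_{i\in I}\ell_i(w)\le \frac{12m}{t}\ \text{ for every block } I\Big\}.
\]
This set is bounded, because every coordinate of $w$ occurs in some $\ell_i$.

\paragraph{Payoffs.} Let
\[
Z(v,w):=\sum_{j}\lambda_j\big(s_j(y)-1\big)+\sum_{i}\sum_{a\in\{\pm1\}}\mu_{i,a}(1-ax_i),
\]
and set
\[
u_\Lp(v,w):=F(x,y)+9Z(v,w),\qquad u_\Rp(v,w):=G(x,y)-9Z(v,w).
\]
Both payoffs are affine in $v$ for fixed $w$, and affine in $w$ for fixed $v$. So the expected payoffs of two mixed strategies are the payoffs at their means, and the possible means are exactly the points of $P$ and of $Q$.

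\begin{lemma}[Size of the game]\label{lem:size}
The game $\mathcal G$ has the following properties.
\begin{enumerate}
\item Each player has at most $(5m)^t$ actions, and they can be listed in time $m^{O(t)}$.
\item $P\supseteq[-1,1]^{2m}$.
\item Every payoff has absolute value at most $400\,m^{3/2}/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Player $\Lp$ has $t(4n)^t\le(4m)^t$ actions. The polytope $Q\subseteq\R^{4m}$ is defined by $4m+t$ inequalities, and each vertex is the unique solution of some $4m$ of the corresponding equations. So there are at most $\binom{4m+t}{t}\le(5m)^t$ vertices, and Gaussian elimination finds them all.

(2) The convex hull of a product of sets is the product of their convex hulls. Since $2\sqrt m\ge t\sqrt{2n}$, Lemma~\ref{lem:hadamard} shows that $P$ contains every vector that is supported on one block and has entries in $[-t,t]$. Each point of $[-1,1]^{2m}$ is the average of $t$ such vectors, one for each block.

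(3) Let $v$ be an action supported on block $I$, and let $w\in Q$. Since $|f_{ij}(a,b)|,|g_{ij}(a,b)|\le1+|a|$, each of $|F|$, $|G|$ and $|Z|$ is at most
\[
\sum_{i\in[m]}\big(1+\max\{|x_i|,|\lambda_i|\}\big)\big(1+\ell_i(w)\big)\le 13m+2\sqrt m\cdot\frac{13m}{t}\le\frac{39\,m^{3/2}}{t}.
\]
Here we used $\sum_{i\in I'}(1+\ell_i(w))\le13m/t$ for each block $I'$, and then $t\le\sqrt m$. Each payoff is at most ten times this quantity in absolute value.
\end{proof}

\subsection{Decoding an equilibrium}

Given $(x,\lambda)\in P$ and $(y,\mu)\in Q$, we round to a valid pair $(\hat x,\hat y)$. Let $\hat x_i$ be the point of $[-1,1]$ nearest to $x_i$, and let $\hat y_{j,b}:=y_{j,b}/s_j(y)$. If $s_j(y)=0$, let $\hat y_{j,b}:=1/2$.

\begin{lemma}[Decoding]\label{lem:decode}
If $v=(x,\lambda)$ and $w=(y,\mu)$ are the means of a $\Delta$-Nash equilibrium of $\mathcal G$, then $\Reg(\hat x,\hat y)\le2\Delta$.
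\end{lemma}

\begin{proof}
Let $(x',y')$ be a valid pair that attains the maximum defining $\Reg(\hat x,\hat y)$. Measure the violations of the two players by
\[
\alpha:=\sum_j|s_j(y)-1|,\qquad \beta:=\sum_i\frac{d_i(y)+3}{2}\,|x_i-\hat x_i|.
\]

\emph{The two deviations.} Let $v':=(x',\lambda')$, where $\lambda'_j:=\sgn(s_j(y)-1)$. Then $v'\in P$ by Lemma~\ref{lem:size}. Since $\mu\ge0$ and $|x_i'|\le1$, we have $Z(v',w)\ge\alpha$.

Let $w':=(y',\mu')$, where $\mu'_{i,a}:=(d_i(y)+3)/2$ if $ax_i>1$, and $\mu'_{i,a}:=0$ otherwise. We have $d_i(y')\le4$, so for each block $I$,
\[
\sum_{i\in I}\ell_i(w')\le\sum_{i\in I}\Big(4+\frac32+\frac{d_i(y)}2\Big)\le\frac{5.5\,m}{t}+\frac{6m}{t}.
\]
Thus $w'\in Q$. Since $s_j(y')=1$ for all $j$, we have $Z(v,w')=-\beta$.

Neither deviation gains more than $\Delta$. When we add the two gains, the terms $9Z(v,w)$ cancel, and we get
\begin{equation}\label{eq:sum}
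2\Delta\ \ge\ 9(\alpha+\beta)+F(x',y)-F(x,y)+G(x,y')-G(x,y).
\end{equation}

\emph{The cost of rounding.} Let $\Phi$ be $F$ or $G$. The edge payoffs have slope at most $1/2$, so
\begin{equation}\label{eq:roundx}
|\Phi(x,\tilde y)-\Phi(\hat x,\tilde y)|\le\frac12\sum_i|x_i-\hat x_i|\sum_{j:\,i\sim j}s_j(\tilde y)\le\beta\qquad\text{for }\tilde y\in\{y,y'\}.
\end{equation}
Indeed, the inner sum is at most $d_i(y)$ for $\tilde y=y$, and at most $3$ for $\tilde y=y'$. Next, $\sum_b|y_{j,b}-\hat y_{j,b}|=|s_j(y)-1|$, and each $j$ has at most three neighbors. So
\begin{equation}\label{eq:roundy}
|\Phi(\tilde x,y)-\Phi(\tilde x,\hat y)|\le3\alpha\qquad\text{for }\tilde x\in[-1,1]^m.
\end{equation}
In the last four terms of \eqref{eq:sum}, first replace $x$ by $\hat x$, and then replace $y$ by $\hat y$. The first step changes three terms, each by at most $\beta$, by \eqref{eq:roundx}. The second changes three terms, each by at most $3\alpha$, by \eqref{eq:roundy}. The four terms then sum to $\Reg(\hat x,\hat y)$. Therefore
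\[
2\Delta\ge9(\alpha+\beta)-3\beta-9\alpha+\Reg(\hat x,\hat y)\ge\Reg(\hat x,\hat y).\qedhere
\]
\end{proof}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Fix a positive rational $\kappa\le\ep_*\delta_*/10^5$, and let $\ep_0:=\kappa/2$. Suppose the algorithm exists. Given a polymatrix game with $m$ players per side, where $m$ is large, take $N$ and $t$ from Lemma~\ref{lem:params} with $p=1$ and $C=20$. Add isolated players until each side has $M:=t^2n<4m$ players, and build $\mathcal G$.

By Lemma~\ref{lem:size}, each player has at most $(20m)^t\le N$ actions. Duplicate actions until each has exactly $N$. Divide the payoffs by $800M^{3/2}/t$ and add $1/2$, so that they lie in $[0,1]$, and run the algorithm. Its output is a $\Delta$-Nash equilibrium of $\mathcal G$ with
\[
\Delta=\frac{800M^{3/2}}{t}\cdot\ep(N)\le6400\,\kappa m.
\]
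(One may first round the normalized payoffs to within $\kappa t/\sqrt m$, so that they have $O(\log m)$ bits. This at most triples the bound on $\Delta$.) By Lemma~\ref{lem:decode}, we obtain a profile whose regrets sum to at most $\ep_*\delta_*m$. At most $\delta_*m$ players have regret above $\ep_*$, so discarding the isolated players leaves an $(\ep_*,\delta_*)$-weak Nash equilibrium.

The procedure takes time $\poly(T(N))+2^{O(\sqrt m\log m)}=2^{O(m^{1-c/3})}$, contradicting Conjecture~\ref{conj:ppad}.
\end{proof}

\section{The lower bound for free games}\label{sec:free}

\subsection{The free-game instances}

Fix a $2$-CSP $\mathcal I$ from Theorem~\ref{thm:pcp} with $\sigma=1/64$. By adding labels that satisfy no constraint, we may assume that $q\ge2$ is a power of two. Fix $1\le t\le\sqrt m$, and let $n$ be as in \eqref{eq:n}. Give the left variables distinct names $(s,g,k)\in[t]\times[t]\times[n]$. The variable $(s,g,k)$ lies in block $s$ and occupies position $k$ of cell $(s,g)$.

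Say that two right variables \emph{conflict} if they have neighbors in a common block. A right variable has neighbors in at most $D$ blocks, and a block has at most $Dtn$ neighbors. So each right variable conflicts with fewer than $h:=D^2tn$ others. Greedy coloring divides the right variables into $h$ conflict-free \emph{classes}, some possibly empty. Each block is adjacent to at most one member of a class. Hence a class has at most $t$ members, and at most $D$ constraints join it to any one block.

Apply Lemmas~\ref{lem:hadamard} and~\ref{lem:signs} in dimension $nq$, with coordinates indexed by $[n]\times\Sigma$. For $\xi\in\Xi$ and $\rho\in[nq]$, write $\xi^\rho:=H_\rho\odot\xi$. We define one free game $\mathcal F_\xi$ for each $\xi\in\Xi$.
\begin{itemize}
\item The left prover receives a block $s\in[t]$ and a row index $\rho\in[nq]$. It answers with signs $\tau\in\{\pm1\}^t$, one for each cell of the block.
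\item The right prover receives one of the $h$ classes $J$. It answers with a labeling $\phi$ of the members of $J$ and their neighbors, encoded as an element of $\Sigma^{(D+1)t}$.
\item The verifier outputs
\[
\frac12+\frac1{2D}\sum\tau_g\cdot\xi^\rho\big(k,\phi(i)\big).
\]
The sum is over the constraints that join a variable $i=(s,g,k)$ of block $s$ to a member of $J$ and are satisfied by $\phi$.
\end{itemize}
The sum has at most $D$ terms, so the output lies in $[0,1]$. Since $tn<4m$, there is a constant $C$ such that $\mathcal F_\xi$ has size
\begin{equation}\label{eq:freesize}
tnq\cdot D^2tn\cdot2^t\cdot q^{(D+1)t}\le(Cm)^{2t}.
\end{equation}

\subsection{Completeness and soundness}

Fix a strategy $\pi$ of the right prover. For a left variable $i$ and a label $a$, let $z_i(a)$ count the constraints between $i$ and a right variable $j$ such that the answer of $\pi$ to the class of $j$ satisfies the constraint and gives $i$ the label $a$. Then $\sum_az_i(a)\le D$. For each cell, define $z_{s,g}\in\R^{[n]\times\Sigma}$ by $z_{s,g}(k,a):=z_{(s,g,k)}(a)$, with zeros at unoccupied positions.

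Fix the left question $(s,\rho)$. Adding the verifier's sum over all $h$ classes gives $\sum_g\tau_g\langle\xi^\rho,z_{s,g}\rangle$. The best answer takes each $\tau_g$ to be the sign of the inner product it multiplies. Thus
\begin{equation}\label{eq:value}
\omega(\mathcal F_\xi)=\frac12+\frac{1}{2Dth}\max_\pi S_\xi(\pi),\qquad\text{where}\quad S_\xi(\pi):=\sum_{s,g}\E_\rho\big|\langle\xi^\rho,z_{s,g}\rangle\big|.
\end{equation}
Put $\gamma:=\sqrt m/(16h)$. By \eqref{eq:n}, we have $\gamma>t/(64D^2\sqrt m)$.

\begin{lemma}[Completeness]\label{lem:complete}
If $\mathcal I$ has value $1$, then $\omega(\mathcal F_\xi)\ge\frac12+2\gamma$ for some $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Let $\pi$ follow a satisfying labeling. Then each $z_i$ has one entry equal to $D$, and its other entries are zero. A cell containing $n'\le n$ variables therefore has $\|z_{s,g}\|_2=D\sqrt{n'}\ge Dn'/\sqrt n$. Applying Lemma~\ref{lem:signs} to each vector $H_\rho\odot z_{s,g}$, and then using $n<4m/t^2$, gives
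\[
\E_{\xi\in\Xi}S_\xi(\pi)\ge\frac1{\sqrt3}\sum_{s,g}\|z_{s,g}\|_2\ge\frac{Dm}{\sqrt{3n}}\ge\frac{Dt\sqrt m}{4}.
\]
Some $\xi$ attains at least this average, and \eqref{eq:value} gives the claim.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\mathcal I$ has value at most $1/64$, then $\omega(\mathcal F_\xi)\le\frac12+\gamma$ for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Any strategy $\pi$ gives each right variable one label, since that variable lies in exactly one class. Give each left variable $i$ a label maximizing $z_i(a)$. This labeling satisfies at least $\sum_i\max_az_i(a)$ of the $Dm$ constraints. Hence
\[
\sum_{i,a}z_i(a)^2\le D\sum_i\max_az_i(a)\le\frac{D^2m}{64}.
\]
Applying Lemma~\ref{lem:hadamard} to each vector $\xi\odot z_{s,g}$, and then Cauchy--Schwarz over the $t^2$ cells, gives
\[
S_\xi(\pi)\le\sum_{s,g}\|z_{s,g}\|_2\le t\Big(\sum_{i,a}z_i(a)^2\Big)^{1/2}\le\frac{Dt\sqrt m}{8}.
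\]
Now use \eqref{eq:value}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\kappa:=1/(128D^2)$ and $\ep_0:=\kappa/2$. Given a formula of size $r$, compute $\mathcal I$. We may assume that $m$ is large, since otherwise $\mathcal I$ can be solved directly. Take $N$ and $t$ from Lemma~\ref{lem:params}, with $p=2$ and with $C$ from \eqref{eq:freesize}. Then $\ep(N)\le\kappa t/\sqrt m<\gamma/2$.

Pad each of the $\poly(m)$ games $\mathcal F_\xi$ to size $N$, and estimate its value with the assumed algorithm. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the formula is satisfiable if and only if some estimate exceeds $\frac12+\frac32\gamma$. The total time is $\poly(r)+2^{O(m^{1-c/3})}$, which is $2^{O(r^{1-c/4})}$ because $m\le r^{1+o(1)}$.
\end{proof}

\appendix

\section{Related work}

\paragraph{Fine-grained lower bounds.} The closest work is \cite{Gol26}, whose two proofs are the only earlier ones known to us. Several ideas here come from that paper. For Nash equilibrium, these are the use of Hadamard-type vectors on $t$ large blocks and the idea of having the opponent punish a mean that leaves the cube. For free games, they are the conflict graph, letting the right prover label both ends of a constraint, masking with limited-independence signs, and proving soundness through the Euclidean norm of the counts $z_i(a)$. Having each player act on many variables at once goes back to birthday repetition \cite{AIM14,BPR16}.

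\paragraph{Techniques.} Adding a zero-sum game to constrain mixed strategies is a standard device \cite{DGP09,CDT09,BPR16}, often based on a game of Alth\"ofer \cite{Alt94}. Our term $Z$ is a Lagrangian version of this device, and Lemma~\ref{lem:decode} is an exact-penalty argument of the kind familiar in optimization. Bilinear games on polytopes, and their relation to polymatrix games, are studied in \cite{GJM11}. The vertex count in Lemma~\ref{lem:size} is the usual count of basic feasible solutions. Lemma~\ref{lem:signs} combines small four-wise independent families \cite{ABI86} with the fourth moment method \cite{Ber97}. The same calculation appears in \cite{AN06} and in the proof of \cite[Lemma 4.1]{Gol26}.

\paragraph{Status of the hypotheses.} A proof of the quasilinear \PCP{} for \PPAD{} conjecture has been announced \cite{Ope26}; we do not use it. Deng, Li, Wang, and Zhang \cite{DLWZ26} report recent preprints that claim to refute ETH by saving polylogarithmic factors in the exponent. For this reason we state Theorem~\ref{thm:free} as an explicit reduction. Like the reduction in \cite{Gol26}, it saves a polynomial factor in the exponent, so it remains meaningful if those claims are correct.

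\section{Proofs of the technical lemmas}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:hadamard}]
Since $H^\top H=kI$, we have $\E_\rho\langle H_\rho,z\rangle^2=\|z\|_2^2$, and Cauchy--Schwarz gives the first claim. Also $z=\sum_\rho\frac1k\langle H_\rho,z\rangle H_\rho$. By the first claim, the absolute values of these coefficients sum to at most $\|z\|_2$, which is at most $\sqrt k$ for $z\in[-1,1]^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Index the coordinates by the field $\mathbb F_k$, and fix a nonzero $\mathbb F_2$-linear map $\Lambda:\mathbb F_k\to\mathbb F_2$. For each of the $k^4$ polynomials $\theta$ of degree at most three, include the vector $\xi_u:=(-1)^{\Lambda(\theta(u))}$. By interpolation, the coordinates of a uniform $\xi\in\Xi$ are unbiased and four-wise independent. So $S:=\langle\xi,z\rangle$ satisfies $\E S^2=\|z\|_2^2$ and $\E S^4\le3\|z\|_2^4$. H\"older's inequality $\E S^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$ now gives the claim.
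\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:params}]
Put $t(N):=\lceil\ep(N)\sqrt m/\kappa\rceil$. Let $N$ be the least positive integer with $N\ge(Cm)^{p\,t(N)}$, which exists because $t(\cdot)$ is bounded, and let $t:=t(N)$. Then $\ep(N)\le\kappa t/\sqrt m$. For large $m$ we have $\ep(N)\le\kappa/2$, since $N\ge m$, and so $t\le\sqrt m$.

By minimality, $N\le(Cm)^{p\,t(N-1)}$. By slow decrease, $t(N-1)=O(t)$. Hence $\log N=O(t\log m)$, and trying $N=1,2,\dots$ finds $N$ in the stated time.

We next show that $\ep(N)=\Omega(1/\sqrt m)$. If $t(N-1)\ge2$, then $\ep(N-1)>\kappa/\sqrt m$, and slow decrease applies. If $t(N-1)=1$, then $N\le(Cm)^p$, and the hypothesis $\ep(N)=\Omega(N^{-1/(2p)})$ applies. It follows that $t=O(\ep(N)\sqrt m)$, that is, $1/\ep(N)^2=O(m/t^2)$. Therefore
\[
\log T(N)=O\Big(t\log m\cdot\Big(\frac{m\log m}{t}\Big)^{1-c}\Big)=O\big(t^c\,m^{1-c}\log^2m\big)=O\big(m^{1-c/2}\log^2m\big),
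\]
which is at most $m^{1-c/3}$ for large $m$. If $\ep(N)$ can only be computed approximately, define $t(N)$ from an upper estimate that is within a factor $3/2$. This changes only the implied constants.
\end{proof}

\end{document}
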